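# Intersection theory of punctured pseudoholomorphic curves and singular divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Siefring's positivity theorem for the generalized intersection number from pairs of curves in dimension four to curves and divisors in every dimension. The divisor can be any pseudoholomorphic integral cycle of codimension two and finite energy. Its limits at infinity may be singular, nonreduced and nonunique, and the periodic orbits may be degenerate. The contribution of a puncture is governed by a rotation number defined from tangent cones, and the resulting bounds are sharp. Examples show that convergence of the curve cannot be weakened to finiteness of its energy, and that no such theorem holds for any other pair of complementary dimensions.

## 1 Introduction

Homology bounds the number of intersections between two closed pseudoholomorphic curves without common components in a 4-manifold. For punctured curves the count can change under deformation, because intersections may leave through the ends. Building on work of Hutchings [Hu], Siefring defined a homotopy invariant $u*v$ of curves asymptotic to nondegenerate orbits, and proved in [S2, Theorem 2.2] that
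$$u*v=\operatorname{int}(u,v)+\delta_\infty(u,v),\qquad \delta_\infty(u,v)\ge0. \tag{1.1}$$
The proof rests on the asymptotic formula of [S1] for the difference of two ends. A Morse–Bott version is described in [We, Section 4].

In higher dimensions the natural partner of a curve is a hypersurface. The closest earlier work is that of Moreno and Siefring [MS, Section 2], applied for example in [McS]. They state (1.1) for nondegenerate stable Hamiltonian structures and smooth hypersurfaces whose ends are exponentially decaying graphs over smooth cylinders. The proof of the underlying asymptotic formula is deferred there to a further paper.

These hypotheses exclude multiply covered ends, and they exclude simple algebraic examples. For instance, view $\mathbb C^n$ as the completion of an ellipsoid with rationally independent weights. Every algebraic hypersurface is then asymptotic to a union of coordinate hyperplanes with multiplicities.

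We prove (1.1) in all dimensions for an asymptotically cylindrical curve and an arbitrary divisor of finite energy. We assume neither smoothness nor convergence of the divisor, and neither nondegeneracy nor stability of the Hamiltonian structure. A refinement for smooth ends contains the positivity theorems of both [S2] and [MS].

An asymptotic formula is not available in this generality, so the method is different. We add to an end of the curve a small, exponentially growing solution of the linearized equation, and correct the sum to an exact solution. This is a form of the inclination lemma of hyperbolic dynamics. The new curve follows the old one for as long as we wish, and then departs to a distance at which the divisor looks like the tangent cone of its limit. Positivity of intersections for the new curve reduces the theorem to a question about symplectic matrices acting on complex cones.

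## 2 Background and main results

### 2.1 Hamiltonian structures and curves

Let $n\ge2$, and let $M$ be a closed $(2n-1)$-manifold with a 1-form $\lambda$ and a closed 2-form $\omega$ such that $\lambda\wedge\omega^{n-1}$ has no zeros. Put $\xi=\ker\lambda$, and define $X$ by $\lambda(X)=1$ and $i_X\omega=0$. We do not require the stability condition $i_Xd\lambda=0$.

On $\mathbb R_a\times M$ we use translation-invariant almost complex structures such that $J\partial_a=X$, $J\xi=\xi$, and $\omega(\cdot,J\cdot)$ is a metric on $\xi$. Throughout, $(W^{2n},J)$ is a smooth almost complex manifold which, outside a compact set, consists of ends $\mathbb R^\pm\times M^\pm$ of this kind.

An *orbit* is a map $\gamma:S^1=\mathbb R/\mathbb Z\to M$ with $\dot\gamma=TX$ and $T\neq0$. As in [S2], negative punctures are described by orbits with $T<0$. We write $\gamma^N(t)=\gamma(Nt)$ for $N\ne0$.

A *chart* for $\gamma$ is an immersion $\varphi:S^1\times B\to M$ extending $\gamma$, where $B\subset\mathbb C^{n-1}$ is a ball, whose derivative along $B$ at $0$ is a unitary trivialization of $\gamma^*\xi$. We pull all objects back to
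$$Z_\gamma=\mathbb R\times S^1\times B\quad\text{by}\quad(s,t,x)\mapsto(Ts,\varphi(t,x)).$$
Rescaling $(s,t)$ identifies $Z_{\gamma^N}$ with the $|N|$-fold cover of $Z_\gamma$.

An *end over $\gamma$* is the graph of a map $U:[s_0,\infty)\times S^1\to B$ which tends to zero with all its derivatives. No rate is assumed. Let $\Sigma$ be a closed Riemann surface and $\Gamma\subset\Sigma$ a finite set. A map $u:\Sigma\setminus\Gamma\to W$ is *asymptotically cylindrical* if near each $z\in\Gamma$ it is an oriented parametrization of an end over some orbit $\gamma_z$. For pseudoholomorphic maps, elliptic regularity makes this a consequence of the $C^1$ convergence assumed in [S2]. Homotopies keep the orbits fixed and have $U\to0$ uniformly.

### 2.2 Divisors

A *divisor* is a locally integral current $V$ of real codimension two, without boundary, whose approximate tangent spaces are almost everywhere $J$-invariant and carry the complex orientation. We also write $V$ for its support. We use the following facts.

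**(D1)** A 2-chain $Y$ whose boundary misses $V$ has a homological intersection number $Y\cdot V\in\mathbb Z$. If $V_k\to V$ weakly and a fixed neighborhood of $\partial Y$ misses all $V_k$, then $Y\cdot V_k=Y\cdot V$ for large $k$. This holds for all integral cycles of codimension two.

**(D2)** The support of a divisor has locally finite $(2n-2)$-dimensional measure. A sequence of divisors with locally bounded volume has a subsequence converging to a divisor. Along a convergent sequence the supports converge locally in the Hausdorff sense and the densities are locally bounded. These statements follow from Federer–Fleming compactness [Fe] and the almost monotonicity formula; see [Be, Sections 1–3].

**(D3)** At every point, the blow-ups of a divisor converge, together with their supports, to a unique tangent cone [Be, Theorem 2.1]. By the theorems of King [Ki] and Chow, this cone is the zero divisor of a homogeneous polynomial whose degree is the density.

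**(D4)** A connected pseudoholomorphic curve $u$ not contained in $V$ meets $V$ in a discrete subset of its domain, with positive local intersection numbers. We prove this in Appendix A. The sum of these numbers is denoted by $\operatorname{int}(u,V)$.

A divisor in $W$ has *finite energy* if on each end
$$\sup_a\operatorname{vol}\big(V\cap([a,a+1]\times M^\pm)\big)<\infty,\qquad \int_{V\cap(\mathbb R^\pm\times M^\pm)}\omega^{n-1}<\infty. \tag{2.1}$$

A divisor $H$ in $\mathbb R\times M$ or in $Z_\gamma$ is *cylindrical* if $\partial_a$, and hence $X$, is tangent to it almost everywhere. A cycle is invariant under the flow of every vector field tangent to it. Thus $H$ is a product $\mathbb R^2\times H_0$ in flow-box coordinates for $\partial_a$ and $X$.

The form $\omega^{n-1}$ is nonnegative on complex hyperplanes and vanishes only on those containing $\partial_a$. By (D2), every sequence of translates of a finite-energy divisor from heights tending to $\pm\infty$ therefore has a subsequence converging to a cylindrical divisor. The limit need not be unique, even when $n=2$ [S3].

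### 2.3 Main results

Let $H$ be cylindrical in $Z_\gamma$. A *push-off* is a loop $\Phi$ of degree one in $S^1\times B$ such that $\mathbb R\times\Phi$ misses $H$. A generic loop of degree one has this property by (D2). For a loop $c$ of degree $N$ missing $H$, set
$$\operatorname{wind}^\Phi(c,H)=Y\cdot H,\qquad \partial Y=c-N\Phi.$$
This does not depend on $Y$, since $H_2(Z_\gamma)=0$.

The tangent cone of $H$ at $(0,t,0)$ is cut out by a homogeneous polynomial $P_t(x)$ of degree $d\ge 0$. In Section 3.1 we choose $P_t$ periodic in $t$ and normalize it by means of $\Phi$. Let $\Psi(t)$ be the linearized flow along $\gamma$. The *rotation number* of $\gamma$ about $H$ is
$$\theta^\Phi(\gamma,H)=\lim_{L\to\infty}\frac1{2\pi L}\Big[\arg P_t(\Psi(t)x)\Big]_{t=0}^{t=L},\qquad P_0(x)\neq0. \tag{2.2}$$
If $H$ is a smooth hypersurface containing $\mathbb R\times\gamma$, this is the usual rotation number of the flow on its normal bundle.

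Now let $u$ be an asymptotically cylindrical map and $V$ a divisor of finite energy. For each puncture $z$, choose heights $R_{z,k}\to\infty$ such that the translates of $V$ by $-R_{z,k}$ converge in $Z_{\gamma_z}$ to some $H_z$. Choose a push-off $\Phi_z$ for $H_z$. Cut off each end of $u$ and attach an annulus in $Z_{\gamma_z}$ ending on $\{R_{z,k}\}\times\Phi_z$. Let $i^\Phi(u,V)$ be the intersection number of the resulting compact surface with $V$, for large $k$. Define
$$u*V=i^\Phi(u,V)+\sum_{z\in\Gamma}\big\lfloor\theta^{\Phi_z}(\gamma_z,H_z)\big\rfloor. \tag{2.3}$$

**Theorem 2.1 (Invariance).** *The number $u*V$ is independent of large $k$ and of all choices. It is invariant under homotopies of $u$. It is also constant along any weakly continuous path of divisors for which the volumes in (2.1) are uniformly bounded and the integrals converge uniformly at infinity. The structure $J$ may vary on a compact set along this path.*

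When $V$ has a unique limit at each end, (2.3) involves only the asymptotic data and the relative homology classes of $u$ and $V$. Our main result is the following.

**Theorem 2.2 (Positivity).** *Let $V$ be a divisor of finite energy, and let $u$ be an asymptotically cylindrical pseudoholomorphic curve with no component contained in $V$. Then $u^{-1}(V)$ is finite and*
$$u*V=\operatorname{int}(u,V)+\sum_{z\in\Gamma}\delta_\infty(u,V;z),$$
*where*
$$\delta_\infty(u,V;z):=\big\lfloor\theta^{\Phi_z}(\gamma_z,H_z)\big\rfloor-\operatorname{wind}^\Phi_\infty(u,V;z)$$
*is a nonnegative integer independent of all choices. In particular $u*V\ge\#u^{-1}(V)$, and $u*V=0$ if and only if $u$ misses $V$ and every $\delta_\infty(u,V;z)$ vanishes.*

Here $\operatorname{wind}^\Phi_\infty(u,V;z)$ is the intersection number with $V$ of an annulus in $\{s=R_{z,k}\}$ running from $\Phi_z$ to the loop of $u$ at that height, for large $k$.

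The bound improves when the ends of $V$ converge smoothly. Let $H\supset\mathbb R\times\gamma$ be a smooth cylindrical hypersurface, and take a chart with $x=(y,w)$ and $H=\{w=0\}$. A *sheet of degree $k$ over $H$* is the push-forward to $Z_\gamma$ of a pseudoholomorphic graph $w=\sigma(s,t,y)$, with $t\in\mathbb R/k\mathbb Z$, where $\sigma\to0$ with all derivatives as $s\to\infty$. The sheet is *separated* if for large $s$ the function $\sigma$ vanishes either identically or nowhere.

**Theorem 2.3 (Smooth ends).** *In Theorem 2.2, suppose that $\gamma_z=\gamma^m$ with $m\geq1$. Suppose that for large $s$ the divisor $V$ is a finite sum of sheets in $Z_\gamma$, of degrees $k_j$ over hypersurfaces $H_j$. Take $\Phi_z=\Phi^m$ for a push-off $\Phi$ of $\gamma$, and put $\vartheta_j=\theta^\Phi(\gamma,H_j)$. Then the term $\lfloor\theta^{\Phi_z}(\gamma_z,H_z)\rfloor=\lfloor\sum_jmk_j\vartheta_j\rfloor$ may be replaced, in (2.3) and in Theorem 2.2, by $\sum_j\Omega_j$, where*
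$$\Omega_j=\begin{cases}\max\{k_j\lfloor m\vartheta_j\rfloor,\ m\lfloor k_j\vartheta_j\rfloor\}&\text{if the sheet is separated,}\\ \gcd(m,k_j)\,\lfloor\operatorname{lcm}(m,k_j)\,\vartheta_j\rfloor&\text{otherwise.}\end{cases}$$
*If $n=2$, every sheet is separated.*

For a nondegenerate orbit, $\lfloor m\vartheta\rfloor$ is the integer part of half the normal Conley–Zehnder index of $\gamma^m$. So the case $n=2$ gives exactly [S2, Theorem 2.2], and the case of one sheet of degree one gives the statement in [MS].

**Theorem 2.4 (Sharpness).**

1. *Let $H$ be any cylindrical divisor, with density $d$ along an orbit $\gamma$. For every positive multiple $N$ of $d!$ there is a pseudoholomorphic end over $\gamma^N$ whose asymptotic winding about $H$ is at least $N\theta^\Phi(\gamma,H)-d$.*
2. *Let $n\ge3$, let $m,k\ge1$, and let $\vartheta$ be irrational. Each of the bounds*
$$\lfloor mk\vartheta\rfloor,\qquad \gcd(m,k)\lfloor\operatorname{lcm}(m,k)\vartheta\rfloor,\qquad\max\{k\lfloor m\vartheta\rfloor,m\lfloor k\vartheta\rfloor\}$$
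*is attained in an example with $\gamma_z=\gamma^m$, $H_z=kH$ and $\theta^\Phi(\gamma,H)=\vartheta$. The second is attained by a sheet, and the third by a separated sheet.*

For $m=2$, $k=3$ and $\frac16<\vartheta<\frac13$, the second bound is $1$ and the third is $0$. The four-dimensional formula therefore fails for general smooth ends in higher dimensions.

The last theorem shows that the two remaining restrictions in Theorem 2.2 are necessary.

**Theorem 2.5 (Limits of the theory).**

1. *For every $n\ge3$ there are a stable Hamiltonian manifold $M^{2n-1}$, a smooth cylindrical divisor $H$, and a pseudoholomorphic cylinder $u$ of finite Hofer energy such that $u^{-1}(H)$ is discrete and infinite.*
2. *Let $p,q\ge2$. There is a manifold $W^{2(p+q)}$ with a nondegenerate stable Hamiltonian end, carrying complex structures $J_j$, $j\ge1$, which agree on the end, with the following property. It contains $J_j$-complex submanifolds $V_0$ and $V_j$, of complex dimensions $p$ and $q$, which meet transversely in exactly $j$ points. Here $V_0$ is fixed and is a cylinder on the end. The $V_j$ converge exponentially to one cylinder and are homotopic through such submanifolds.*

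By the second part, outside the case of curves and divisors the number of intersections has no bound in terms of homotopy classes and asymptotic data. Both examples have $d\lambda=0$; we make no corresponding claim for contact forms.

### 2.4 Overview

Section 3 studies a single puncture, and Proposition 3.5 is the central estimate. Section 4 deduces Theorems 2.1–2.3. Section 5 constructs the examples. Appendix A proves (D4) and is independent of Sections 3–5.

## 3 Local intersection numbers at punctures

### 3.1 Asymptotic operators and rotation numbers

Fix an orbit $\gamma$ and a chart. The linearized flow of $TX$ on $TM/\mathbb RX\cong\xi$ preserves $\omega$. It therefore satisfies $\dot\Psi=iS(t)\Psi$, with $S$ symmetric and periodic. The asymptotic operator $A=-i\partial_t-S$ is self-adjoint with discrete spectrum.

For operators of this form in complex rank one, we use the following facts from [HWZ, Section 3]; see also [S2, Lemma 3.1]. Eigenfunctions have no zeros. Their winding number is a nondecreasing function of the eigenvalue. Each integer is the winding number of exactly two eigenvalues, counted with multiplicity.

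An eigenfunction with eigenvalue $\nu$ solves $\dot e=i(S+\nu)e$. Comparing the equations for $\arg e$ and $\arg\Psi(t)x$ shows that if $\nu\le0$, then its winding number is at most the rotation number of $\Psi$. Hence, in rank one,
$$\text{the least positive eigenvalue has winding number}\ \le\ \text{(rotation number)}+1. \tag{3.1}$$

Let $H$ be cylindrical in $Z_\gamma$, and let $\psi_t$ be the holonomy of the flow from $\{0\}\times B$ to $\{t\}\times B$, defined near $0$. In the coordinates $(s,t,\psi_t^{-1}x)$ we have $H=\mathbb R^2\times H_0$. By (D3), $\varepsilon^{-1}H_0$ converges to a cone $C_0$ as $\varepsilon\to0$. Also $\varepsilon^{-1}\psi_t(\varepsilon x)\to\Psi(t)x$ smoothly. So the dilations of $H$ in the variable $x$ converge, with their supports, to
$$C=\{(s,t,x):x\in C_t\},\qquad C_t=\Psi(t)C_0.$$

The tangent cone of $H$ at $(0,t,0)$ is $\mathbb R^2\times C_t$. Thus $C_t$ is the zero divisor of a homogeneous polynomial $P_t$, of a degree $d$ independent of $t$. The lines spanned by the $P_t$ form a complex line bundle over $S^1$, so we may take $P_t$ continuous and periodic.

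For a chain $Y$ with boundary off $C$, the number $Y\cdot C$ is the winding number of $P$ along $\partial Y$. Indeed, $\partial Y$ has degree zero and $\mathbb C^{n-1}\setminus C_t$ is connected. So $\partial Y$ is homologous in the complement of $C$ to a cycle in one fiber, where the argument principle applies. By (D1), we can therefore multiply $P_t$ by a power of $e^{2\pi it}$ to arrange that
$$\operatorname{wind}^\Phi(\varepsilon\eta,H)=\operatorname{wind}P_t(\eta(t)) \tag{3.2}$$
for every loop $\eta$ with $\eta(t)\notin C_t$ and all sufficiently small $\varepsilon>0$. This is the normalization used in (2.2). It determines $P$ up to a null-homotopic factor and does not depend on the chart.

Although $\Psi(t)$ is only real linear, it carries $C_0$ to a complex cone. This is a strong constraint.

**Lemma 3.1.** *Let $C\subset\mathbb C^r$ be the zero set of an irreducible homogeneous polynomial $P$. Let $K(C)$ be the intersection of its tangent hyperplanes at regular points, and put $E(C)=K(C)^\perp$. Then $P$ factors through the orthogonal projection to $E(C)$.*

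*If $\Psi$ is symplectic and $\Psi C$ is a complex hypersurface, then $\Psi K(C)=K(\Psi C)$ and $\Psi E(C)=E(\Psi C)$. If in addition $\deg P\ge2$, then $\Psi|_{E(C)}$ is complex linear, and hence unitary.*

*Proof.* For $v\in K(C)$ the polynomial $\partial_vP$ vanishes on $C$ and has smaller degree than $P$, so it is zero. The map $\Psi$ preserves tangent spaces and symplectic complements. For complex subspaces the latter are the orthogonal complements. This proves all but the last assertion.

For a regular point $x$, write $dP(x)\circ\Psi^{-1}=a_x+\overline{b_x}$ with $a_x,b_x$ complex linear forms. Then $a_x$ is holomorphic in $x$ and $b_x$ is antiholomorphic. Both vanish on $\Psi(T_xC)$, because this hyperplane is complex. Moreover $a_x\ne0$, because a symplectic map preserves the coorientation of a symplectic hyperplane.

Where $b_x\neq0$, the point $[a_x]=[b_x]$ of projective space is both holomorphic and antiholomorphic in $x$, so it is locally constant. This would make $C$ a hyperplane. Thus if $\deg P\ge2$, every $dP(x)\circ\Psi^{-1}$ is complex linear. The forms $dP(x)$ span the dual of $\mathbb C^r/K(C)\cong E(C)$, and the assertion follows. ∎

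A *growing solution* for an orbit is a finite sum $\eta(s,t)=\sum e^{\nu s}e_\nu(t)$ with $Ae_\nu=\nu e_\nu$ and all $\nu>0$.

**Lemma 3.2.** *The limit $\theta=\theta^\Phi(\gamma,H)$ in (2.2) exists and is independent of $x$. It has the following properties.*

(a) *$\theta^{\Phi^N}(\gamma^N,H)=N\theta$ for $N\ne0$, and $\theta^\Phi(\gamma,H)-\theta^{\Phi'}(\gamma,H)=\operatorname{wind}^\Phi(\Phi',H)$.*

(b) *Given $\gamma$ and $d$, only finitely many values of $\theta$ modulo $\mathbb Z$ are possible.*

(c) *If $N$ is a nonzero multiple of $d!$, there is a growing solution $\eta$ for $\gamma^N$ with $\eta(0,t)\notin C_{Nt}$ for all $t$ and*
$$\operatorname{wind}P_{Nt}(\eta(0,t))\le N\theta+d.$$

*Proof.* The regular locus of a complex hypersurface is the set of points near which it is a smooth submanifold. So $\Psi(t)$ preserves regular loci, and hence irreducible components. In particular $\Psi(1)$ permutes the at most $d$ components of $C_0$. After replacing $\gamma$ by $\gamma^N$ with $d!\mid N$, we may assume that it fixes each one. Write
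$$P_t=p(t)\prod_jP_{j,t}^{m_j},$$
with all factors periodic, $p$ nowhere zero, and $P_{j,t}$ irreducible of degree $d_j$.

Lemma 3.1 gives a periodic splitting $\mathbb C^{n-1}=K_j(t)\oplus E_j(t)$ preserved by $i$ and by $\Psi$. The projection $\pi_j$ to $E_j$ therefore commutes with $A$.

If $d_j=1$, choose $P_{j,t}$ to be a smooth unitary trivialization of the line bundle $E_j$. Then $\frac1{2\pi}\arg P_{j,t}(\Psi(t)x)$ has mean slope $\theta_j$, the rotation number of $\Psi|_{E_j}$. Also $e^{2\pi i\theta_j}=\mu/|\mu|$ for an eigenvalue $\mu$ of $\Psi(1)$.

If $d_j\ge2$, then $\Psi|_{E_j}$ is unitary. So $P_{j,t}\circ\Psi(t)$ is a polynomial with the same zero divisor as $P_{j,0}$, and
$$P_{j,t}\circ\Psi(t)=c_j(t)P_{j,0},\qquad c_j(t+1)=c_j(t)c_j(1).$$
The mean slope is now $\theta_j=\frac1{2\pi}[\arg c_j]_0^1$. Expanding $P_{j,0}$ in an eigenbasis shows that $e^{2\pi i\theta_j}=c_j(1)$ is a product of $d_j$ eigenvalues of $\Psi(1)$.

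In both cases the slope is the same as $t\to+\infty$ and as $t\to-\infty$. Thus $\theta=\operatorname{wind}p+\sum m_j\theta_j$. Together with (3.2), this gives existence, (a) and (b).

For (c), let $\mathcal E$ be the finite-dimensional space of growing solutions with eigenvalues in $(0,\Lambda]$, where $\Lambda\ge2\pi$ is large. We claim that for each $j$, and for $\eta$ outside the zero set of a nonzero polynomial on $\mathcal E$, the loop $P_{j,t}(\eta(s,t))$ has no zeros and has winding number at most $\theta_j+d_j$ for all $s\ll0$.

If $d_j=1$, require $\pi_j\eta$ to have a nonzero component at the least positive eigenvalue of $A|_{E_j}$. This component dominates as $s\to-\infty$, and (3.1) applies.

If $d_j\ge2$, the eigenfunctions in $E_j$ are $e^{i\nu t}\Psi(t)x_\nu$, where $x_\nu\in E_j(0)$ and $\Psi(1)x_\nu=e^{-i\nu}x_\nu$. Hence
$$P_{j,t}(\eta(s,t))=c_j(t)\,P_{j,0}\Big(\sum_\nu e^{\nu(s+it)}x_\nu\Big)=c_j(t)\sum_\mu a_\mu(\eta)\,e^{\mu(s+it)},$$
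where the $a_\mu$ are polynomials on $\mathcal E$. The vectors $x_\nu$ with $0<\nu\le2\pi$ span $E_j(0)$, so some $a_\mu$ with $\mu\le2\pi d_j$ is not identically zero. If it is nonzero at $\eta$, the least exponent $\mu_0$ that occurs is at most $2\pi d_j$. Its term dominates as $s\to-\infty$ and has winding number $\theta_j+\mu_0/2\pi$. This proves the claim.

Choose $\eta$ satisfying the claim for every $j$, and translate it in $s$. Summing with the weights $m_j$ gives (c). ∎

### 3.2 Perturbing an end

Write $J$ on $Z_\gamma$ in blocks $J_{11},J_{12},J_{21},J_{22}$ with respect to $\mathbb R^2\oplus\mathbb C^{n-1}$. The graph of $U$ is pseudoholomorphic exactly when $J(\partial_s+U_s)$ is tangent to it, that is, when
$$J_{21}\partial_s+J_{22}U_s-dU(J_{11}\partial_s+J_{12}U_s)=0.$$
Along $x=0$ we have $J=i\oplus i$. Since $J\partial_s=TX$, the derivative of $J_{21}\partial_s$ in $x$ is $iS$ there. Multiplying by $-i$ gives
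$$\partial_sU-AU+Q(U)=0, \tag{3.3}$$
where $Q(U)$ is a smooth function of $(t,U,dU)$ that vanishes to second order at $(U,dU)=0$.

**Lemma 3.3.** *Given a growing solution $\eta$ and $\kappa>0$, there are $\delta,\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $-\infty\le s_1<R$. Let $U$ solve (3.3) for $s_1-2<s<R+2$, with $\|U\|_{C^2}\le\varepsilon_0$. Then (3.3) has a solution $U'$ for $s_1-1<s<R+1$ such that*
$$|U'(s,t)-U(s,t)-\varepsilon\eta(s-R,t)|\le\kappa\varepsilon e^{\delta(s-R)}.$$

*Proof.* Choose $\delta>0$ smaller than all positive eigenvalues of $A$. On $\mathbb R\times S^1$ use the norms
$$\|\zeta\|_l=\|e^{-\delta(s-R)}\zeta\|_{C^{l,1/2}}.$$
Since $A-\delta$ is invertible, standard elliptic theory on the cylinder makes $\partial_s-A$ an isomorphism from the space with $l=1$ to the space with $l=0$. By translation invariance, the norm of its inverse is independent of $R$.

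Take a cutoff $\beta(s)$ with uniformly bounded derivatives, equal to one on $(s_1-1,R+1)$ and supported in $(s_1-2,R+2)$. Put $\eta_R(s,t)=\eta(s-R,t)$. On the support of $\beta$, both $e^{\delta(s-R)}$ and the weighted norm of $\eta_R$ are bounded independently of $s_1$ and $R$. On each unit band, small functions satisfy
$$\|Q(U_1)-Q(U_2)\|_{C^{0,1/2}}\le c\big(\|U_1\|_{C^{1,1/2}}+\|U_2\|_{C^{1,1/2}}\big)\|U_1-U_2\|_{C^{1,1/2}}.$$
Consider the map
$$\zeta\longmapsto-(\partial_s-A)^{-1}\beta\big[Q(U+\varepsilon\eta_R+\zeta)-Q(U)\big]$$
on the ball $\|\zeta\|_1\le\kappa\varepsilon$. It has Lipschitz constant at most $c'\varepsilon_0$ and values of norm at most $c'\varepsilon_0\varepsilon$, with $c'$ independent of $U,\varepsilon,s_1,R$. For small $\varepsilon_0$ it is a contraction of the ball. Its fixed point gives $U'=U+\varepsilon\eta_R+\zeta$, which is smooth by elliptic regularity. ∎

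**Corollary 3.4.** *Let $H$ be cylindrical and let $N$ be a positive multiple of $d!$. There is a pseudoholomorphic end over $\gamma^N$ whose boundary loop $c$ misses $H$ and satisfies $\operatorname{wind}^\Phi(c,H)\ge N\theta^\Phi(\gamma,H)-d$.*

*Proof.* Take $\eta$ from Lemma 3.2(c) for $\gamma^{-N}$. Apply Lemma 3.3 with $U=0$, $s_1=-\infty$, $R=0$, and with $\kappa$ and then $\varepsilon$ small. The resulting solution decays in $C^{1,1/2}$ as $s\to-\infty$, and hence with all derivatives. By (3.2), its loop at $s=0$ has winding number at most $-N\theta+d$ about $H$. The substitution $(s,t)\mapsto(-s,-t)$ turns it into an end over $\gamma^N$ and reverses this loop. ∎

### 3.3 The winding bound

**Proposition 3.5.** *Let $V$ be a divisor in $\{s>s_*\}\subset Z_\gamma$. Suppose that its translates by $-R_k$ converge to a cylindrical divisor $H$, where $R_k\to\infty$, and let $\Phi$ be a push-off for $H$. Let $u$ be a pseudoholomorphic end in $\{s>s_*\}$ whose boundary loop $c$ misses $V$. Choose chains $Y_k$ there with $\partial Y_k=\{R_k\}\times\Phi-c$. Then*
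$$\operatorname{int}(u,V)\le\liminf_{k\to\infty}Y_k\cdot V+\theta^\Phi(\gamma,H).$$

*Proof.* Write $\theta=\theta^\Phi(\gamma,H)$. Fix a positive multiple $N$ of $d!$ and work on the $N$-fold cover. Take $\eta$ from Lemma 3.2(c). Choose $\kappa$ so that the closed tube $\mathcal T$ of radius $2\kappa$ about the loop $\eta(0,\cdot)$ misses the cones. Let $\varepsilon_0$ be given by Lemma 3.3. Using (3.2), fix $\varepsilon\le\varepsilon_0$ so small that $\varepsilon\mathcal T$ misses $H$ and
$$\operatorname{wind}^\Phi(\varepsilon\eta(0,\cdot),H)\le N\theta+d.$$
By (D2), for large $k$ the divisor $V$ misses $\{R_k\}\times\varepsilon\mathcal T$ and $\{R_k\}\times\Phi$. By (D1), a chain at height $R_k$ from $N\Phi$ to $\varepsilon\eta(0,\cdot)$ then has intersection number at most $N\theta+d$ with $V$.

Let $u$ be the graph of $U$. Choose $s_1$ so large that $\|U\|_{C^2}\le\varepsilon_0$ beyond $s_1-2$. By (D4), we can also require the loop of $u$ at $s_1$ to miss $V$. Let $u_1$ be the compact part of $u$ below $s_1$.

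Lemma 3.3 with $R=R_k$ gives a pseudoholomorphic annulus $u'_k$ over $[s_1,R_k]$. As $k\to\infty$, its lower boundary converges to the $N$-fold loop of $u$ at $s_1$. Since $U(R_k,\cdot)\to0$, its upper boundary eventually lies in $\{R_k\}\times\varepsilon\mathcal T$. Hence (D4) gives, for large $k$,
$$0\le u'_k\cdot V\le N\,(Y_k\cdot V-u_1\cdot V)+N\theta+d.$$
Thus $u_1\cdot V\le\liminf Y_k\cdot V+\theta+d/N$. Let $s_1\to\infty$, and then $N\to\infty$. ∎

The next consequence allows us to treat divisors with several limits.

**Corollary 3.6.** *If cylindrical divisors $H_k$ converge to $H$, and $\Phi$ is a push-off for $H$, then $\theta^\Phi(\gamma,H_k)=\theta^\Phi(\gamma,H)$ for large $k$.*

*Proof.* Take the end provided by Corollary 3.4 for $H$. For large $k$, both $\Phi$ and its boundary loop $c$ miss $H_k$, and $c$ has the same winding number about $H_k$ as about $H$. Proposition 3.5 for $\gamma^N$ and $V=H_k$ gives
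$$N\theta^\Phi(\gamma,H)-d\le\operatorname{wind}^\Phi(c,H_k)\le N\theta^\Phi(\gamma,H_k).$$
Since $N$ is arbitrarily large, $\liminf\theta^\Phi(\gamma,H_k)\ge\theta^\Phi(\gamma,H)$. The same argument for $\gamma^{-1}$ gives the opposite inequality for the upper limit. The densities of the $H_k$ along $\gamma$ are bounded. By Lemma 3.2(b), their rotation numbers lie in a closed discrete set, so the convergent sequence is eventually constant. ∎

### 3.4 Sheets

For separated sheets we need a weak form of the classical relation between winding and decay.

**Lemma 3.7.** *Let $f:[0,\infty)\times S^1\to\mathbb C\setminus\{0\}$ be a bounded solution of $f_s+if_t+S'(s,t)f=0$, with winding number $l$. Suppose that for suitable $t_c$ we have $S'(s+c,t+t_c)\to S(t)$ locally uniformly as $c\to\infty$, where $S$ is smooth and symmetric. Then $s^{-1}\log|f(s,t)|$ accumulates, as $s\to\infty$, only in the convex hull $I_l$ of the eigenvalues of $-i\partial_t-S$ with winding number $l$.*

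*Proof.* Write $f=\exp(2\pi l(s+it)+g)$ with $g$ periodic. Then $\bar\partial g$ is bounded, so the mean $g_0(s)$ of $g$ over $S^1$ is Lipschitz. On functions of mean zero, $\bar\partial$ has an integrable, exponentially decaying fundamental solution. Hence $g-g_0=g_1+g_2$, with $g_1$ bounded and uniformly Hölder and $g_2$ holomorphic. Since $\operatorname{Re}g_2\le c(1+s)$, the function $g_2$ extends holomorphically over the puncture.

It follows that $|f(s,t)|$ is uniformly comparable to $\|f(s,\cdot)\|_{L^2}$. It also follows that the functions $f(s+c,t+t_c)/|f(c,t_c)|$ are locally precompact as $c\to\infty$.

Every limit solves $f_s+if_t+Sf=0$ on $\mathbb R\times S^1$, has no zeros, has winding number $l$, and grows at most exponentially in both directions. Its eigenfunction expansion is therefore finite. The terms with the largest and smallest eigenvalues dominate at the two ends, so both have winding number $l$. Thus all its eigenvalues lie in $I_l$. Consequently
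$$\log\big(\|f(c+1,\cdot)\|_{L^2}/\|f(c,\cdot)\|_{L^2}\big)$$
accumulates only in $I_l$. Summing these increments proves the lemma. ∎

**Proposition 3.8.** *Let $u$ be a pseudoholomorphic end over $\gamma^m$ which misses a sheet of degree $k$ over $H$. Put $\vartheta=\theta^\Phi(\gamma,H)$ and $L=\operatorname{lcm}(m,k)$. The asymptotic winding of $u$ about the sheet is at most $\gcd(m,k)\lfloor L\vartheta\rfloor$. If the sheet is separated, it is at most $\max\{k\lfloor m\vartheta\rfloor,m\lfloor k\vartheta\rfloor\}$.*

*Proof.* Choose the coordinate $w$ to have winding number zero along $\Phi$. On the $L$-fold cover the sheet is the sum of the $k$ graphs
$$F_r:=w-\sigma(s,t+r,y)=0,\qquad 0\le r<k.$$
Let $l_r$ be the winding number of $F_r\circ u$ over $0\le t\le L$. The asymptotic winding in question is $\frac mL\sum_rl_r$. Proposition 3.5, applied to one graph, gives $l_r\le\lfloor L\vartheta\rfloor$. This proves the first bound.

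For a separated sheet it suffices to show that
$$l_r\le\max\Big\{\frac Lm\lfloor m\vartheta\rfloor,\ \frac Lk\lfloor k\vartheta\rfloor\Big\}. \tag{3.4}$$
Apply Proposition 3.5 to $u$ and $H$. Either $w\circ u\equiv0$, or $w\circ u$ eventually has no zeros and has winding number at most $\frac Lm\lfloor m\vartheta\rfloor$ on the $L$-fold cover. This settles the case $\sigma\equiv0$.

If $\sigma$ has no zeros, apply the proposition to the orbit cylinder over $\gamma^k$ and the graph of $\sigma$. The winding number of $\sigma$ over $0\le t\le k$ is then at most $\lfloor k\vartheta\rfloor$. Since $y$ ranges over a ball, $(w-F_r)\circ u$ has winding number at most $\frac Lk\lfloor k\vartheta\rfloor$. This settles the case $w\circ u\equiv0$.

It remains to show that if $l_r$ exceeds the winding number of $w\circ u$, then $|w\circ u|<|F_r\circ u|$ for large $s$. In that case $F_r\circ u$ and $(w-F_r)\circ u$ have equal winding numbers, and (3.4) follows.

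Parametrize the covered end by holomorphic cylindrical coordinates. Its complex structure tends to $i$ in the graph coordinates. By compactness of quasiconformal embeddings and elliptic regularity, the change of coordinates on distant bands is $C^1$-close to a translation.

Let $F$ be either $F_r$ or $w$. Along $\{F=0\}$ we have $dF\circ J=j\circ dF$ for a complex structure $j(s,t,y)$ on $\mathbb C$, and $j\to i$ along $u$. Put $\hat F=\frac12(1-ij)F$. Then $d\hat F$ is complex linear along $\{F=0\}$. Integrating in the $w$ direction gives
$$d\hat F\circ J-i\,d\hat F=\mathcal B\hat F$$
for a matrix-valued 1-form $\mathcal B$. As $s\to\infty$, this form converges to the one obtained for $\sigma=0$. Along the orbit cylinder, the value of the latter on $\partial_s$ is the generator $iS_\perp(t)$ of the normal linearized flow.

Thus Lemma 3.7 applies to both functions $\hat F\circ u$, with the same limit $S_\perp$. The intervals $I_l$ are compact, disjoint and increasing in $l$. So the function with the larger winding number eventually has the larger modulus, as required. ∎

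## 4 Global intersection theory

*Proof of Theorem 2.1.* Let $V_\tau$, $\tau\in[0,1]$, be a path as in the statement, possibly constant. For $\mathbf R=(R_z)_{z\in\Gamma}$, let $V_{\tau,\mathbf R}$ be the tuple obtained by pulling $V_\tau$ back to each $Z_{\gamma_z}$, translating by $-R_z$, and restricting to $|s|<1$. These tuples depend continuously on $(\tau,\mathbf R)$ and lie in a compact metrizable set $\mathcal K$ of tuples of divisors. Their limits as $\min R_z\to\infty$ form a compact set $\mathcal L$ of tuples of cylindrical divisors.

Given $H\in\mathcal L$ and push-offs $\Phi$, choose an open neighborhood $O$ of $H$ in $\mathcal K$ with two properties:

- no member of $\overline O$ meets the loops $\{0\}\times\Phi_z$;
- each $\theta^{\Phi_z}(\gamma_z,\cdot)$ is constant on $\overline O\cap\mathcal L$.

This is possible by (D2) and Corollary 3.6. Let $u^{\mathbf R,\Phi}$ be the truncated surface ending on the loops $\{R_z\}\times\Phi_z$. By (D1), the function
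$$q_O(\tau,\mathbf R)=u^{\mathbf R,\Phi}\cdot V_\tau+\sum_z\lfloor\theta^{\Phi_z}(\gamma_z,H_z)\rfloor$$
is locally constant on the open set where $V_{\tau,\mathbf R}\in O$.

Cover $\mathcal L$ by finitely many such neighborhoods, including those belonging to any two choices that we wish to compare. When $\min R_z$ is large, the domains of the corresponding functions cover all $(\tau,\mathbf R)$.

We claim that the functions also agree on overlaps when $\min R_z$ is large. Otherwise $q_O\ne q_{O'}$ along a sequence whose tuples converge to some $H''\in\overline O\cap\overline{O'}\cap\mathcal L$. By (D1), along this sequence we eventually have
$$u^{\mathbf R,\Phi'}\cdot V_\tau-u^{\mathbf R,\Phi}\cdot V_\tau=\sum_z\operatorname{wind}^{\Phi_z}(\Phi'_z,H''_z).$$
By Lemma 3.2(a) this cancels the difference of the rotation terms, a contradiction.

The functions therefore define a locally constant function on the connected set $[0,1]\times[R_0,\infty)^\Gamma$. This proves independence of the choices and invariance in $V$. Finally, a homotopy of $u$ changes $u^{\mathbf R,\Phi}$ by a homotopy relative to its boundary. ∎

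*Proof of Theorem 2.2.* By (D4), we can cut $u$ along loops missing $V$ into a compact surface $u_0$ and ends $u_z$. With the chains of Proposition 3.5,
$$i^\Phi(u,V)=u_0\cdot V+\sum_zY_{z,k}\cdot V.$$
In the preceding proof the heights and push-offs can be varied at one puncture at a time. Hence each number $Y_{z,k}\cdot V+\lfloor\theta^{\Phi_z}(\gamma_z,H_z)\rfloor$ is independent of large $k$ and of these choices. Proposition 3.5 now shows that $\operatorname{int}(u_z,V)$ is finite.

Move the cuts beyond all intersections. Then $u_0\cdot V=\operatorname{int}(u,V)$ and $Y_{z,k}\cdot V=-\operatorname{wind}_\infty^\Phi(u,V;z)$, which gives the stated formula. Proposition 3.5 becomes
$$\operatorname{wind}_\infty^\Phi(u,V;z)\le\theta^{\Phi_z}(\gamma_z,H_z).$$
The left side is an integer, so $\delta_\infty(u,V;z)\ge0$. ∎

*Proof of Theorem 2.3.* By Theorem 2.2 the end eventually misses every sheet. Asymptotic winding is additive over the sheets, so Proposition 3.8 gives $\operatorname{wind}_\infty^\Phi(u,V;z)\le\sum_j\Omega_j$. If $n=2$, the zeros of $\sigma$ are the intersections of its graph with the orbit cylinder. By Proposition 3.5 there are finitely many, unless $\sigma\equiv0$. ∎

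## 5 Examples

Let $(Q,\omega_Q,J)$ be Kähler and let $G:S^1\times Q\to\mathbb R$ be smooth. The pair $(dt,\ \omega_Q-dG\wedge dt)$ is a stable Hamiltonian structure on $S^1\times Q$, with $X=\partial_t+J\nabla G$. A map $(s,t)\mapsto(s,t,v(s,t))$ is pseudoholomorphic exactly when
$$v_s+Jv_t+\nabla G=0. \tag{5.1}$$
Suppose that $Q$ is closed and that $G$ is independent of $t$ and generates a holomorphic flow. Then the symplectization is biholomorphic to $\mathbb C^*\times Q$ by
$$(s,t,q)\longmapsto\big(\zeta=e^{2\pi(s+it)},\ \exp(s\nabla G)\,q\big). \tag{5.2}$$

### 5.1 Sharpness

*Proof of Theorem 2.4.* By (D4), the winding about $H$ does not decrease along an end. So part 1 follows from Corollary 3.4.

For part 2, take $Q=(\mathbb{CP}^1)^{n-1}$. Let the flow rotate the first two affine coordinates $w$ and $y$ at speeds $2\pi\vartheta$ and $2\pi\rho$. By (5.2), the functions
$$\zeta,\qquad \hat w=|\zeta|^\vartheta w,\qquad \hat y=|\zeta|^\rho y$$
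are holomorphic. Algebraic divisors have finite energy here. Indeed, their translates have bounded degree, and $\omega^{n-1}-\omega_Q^{n-1}$ is the differential of a translation-invariant form.

Let $\gamma$ be the orbit at the origin, let $H=\{w=0\}$, and let $\Phi$ be a constant push-off. Then $\theta^\Phi(\gamma,H)=\vartheta$. For integers $a$, $b$ and $e\ge0$ with $ma+eb<mk\vartheta$, consider
$$V=\{\hat w^k=\zeta^a\hat y^e\},\qquad u:\ \zeta=z^m,\quad \hat y=z^b,\quad \hat w=0,$$
with any further coordinates of $u$ equal to zero. Choose $\rho>b/m$ so that $a+e\rho<k\vartheta$. As $z\to\infty$, the curve is asymptotic to $\gamma^m$. The divisor converges to $kH$ near $\gamma$, and the asymptotic winding is $ma+eb$.

- For $e=1$ we can arrange that $ma+b=\lfloor mk\vartheta\rfloor$.
- For $e=k$ the divisor is the sheet $w=\zeta^{a/k}|\zeta|^{\rho-\vartheta}y$. We can make $ma+kb$ the largest multiple of $\gcd(m,k)$ below $mk\vartheta$, which is the second bound.
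- For $e=0$ the divisor is a separated sheet, and $a=\lfloor k\vartheta\rfloor$ gives $m\lfloor k\vartheta\rfloor$.

Finally, $V=kH$ and the curve $\zeta=z^m$, $\hat y=0$, $\hat w=z^{\lfloor m\vartheta\rfloor}$ give $k\lfloor m\vartheta\rfloor$. ∎

### 5.2 A finite-energy curve with infinitely many intersections

We use the idea of a spiralling end from [S3]. Here the normal rotation number increases by one at each turn of the spiral.

*Proof of Theorem 2.5(1).* By taking products, it suffices to treat $n=3$. Let $Q=S^1_x\times\mathbb R_y\times\mathbb{CP}^1_w$, with the form $dx\wedge dy+\omega_{FS}$. Let $\mu$ generate the rotation $w\mapsto e^{2\pi it}w$, with $\mu(0)=0$. Put
$$G=K(t,x,y)+y\,\mu(w),$$
where $K$ is a smooth function on $(S^1)^3$ to be chosen.

The map $(t,x,y,w)\mapsto(t,x,y+1,e^{2\pi it}w)$ pulls $\omega_{FS}$ back to $\omega_{FS}+d\mu\wedge dt$. It therefore preserves the Hamiltonian structure, and it also preserves $J$. Let $M$ be the closed quotient and let $H=\{w=0\}$. With $v=x+iy$, equation (5.1) becomes
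$$v_s+iv_t+\nabla K+i\mu(w)=0,\qquad w_s+iw_t+2\pi yw=0. \tag{5.3}$$

Set $y(s)=\operatorname{arsinh}s$ and $x=g(y):=\frac1{2\pi}\arctan y$. With $s_k=e^{2k}$, define
$$w(s,t)=\exp\Big(-2\pi\int_0^sy\Big)\prod_{k\ge1}\big(1-e^{2\pi(s-s_k+it)}\big).$$
This solves the second equation, and its zeros are the points $(s_k,0)$. The first factor is $\exp(-2\pi|s|\log|s|+O(|s|))$. The product is bounded as $s\to-\infty$, and has modulus at most $\exp(\pi s\log s+O(s))$ as $s\to+\infty$. By the Cauchy estimates, $w$ and all its derivatives decay faster than any exponential.

The first equation prescribes the gradient of $K$ along the spiral:
$$\nabla K(t,g(y),y)=p(t,y)+iq(t,y):=-\frac{g'(y)+i}{\cosh y}-i\mu\big(w(\sinh y,t)\big).$$
The functions $p$, $q$ and all their derivatives are $O(e^{-|y|})$. Put
$$h(t,y)=\int_{-\infty}^y(q+pg'),\qquad K_0(t,x)=h(t,\infty)\,b(x),$$
where $b$ is smooth on $S^1$, equals $0$ near $-\frac14$, and equals $1$ near $\frac14$. Take a cutoff $\chi$ supported in $(-1,1)$ and equal to one near $0$. For $|x|<\frac12$ define
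$$K_1(t,x,y)=\chi\Big(\frac{(1+y^2)(x-g(y))}{c}\Big)\big[h+p\,(x-g(y))-K_0\big].$$

The difference $g(y+1)-g(y)$ is comparable to $(1+y^2)^{-1}$. So for small $c>0$, the strips supporting the translates $K_1(t,x,y+j)$, $j\in\mathbb Z$, are pairwise disjoint. On the support of the cutoff, the bracket and all its derivatives are $O(e^{-|y|})$, while derivatives of the cutoff grow polynomially. Hence
$$K=K_0+\sum_{j\in\mathbb Z}K_1(t,x,y+j)$$
is smooth on $(S^1)^3$. Near the spiral it equals $h+p(x-g(y))$, so it has the prescribed gradient.

We obtain a solution $u$ of (5.3) on $\mathbb R\times S^1$. It has $a=s$, $u^*\lambda=dt$, and
$$\int u^*\omega=\int\big(|v_s|^2+|w_s|_{FS}^2\big)\,ds\,dt<\infty.$$
Its Hofer energy is therefore finite, and $u^{-1}(H)=\{(s_k,0):k\ge1\}$. ∎

### 5.3 Other pairs of dimensions

*Proof of Theorem 2.5(2).* First let $p=q=2$. We use an explicit instance of Serre's construction of rank two bundles.

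Put $f(\zeta)=\zeta^j-2^{-j}$. Define a holomorphic bundle $E_j$ over $\mathbb C_\zeta\times\mathbb{CP}^1_y$ by a frame $(e_1,e_2)$ on $y\ne\infty$ and a frame $(e'_1,e'_2)$ on $y\ne0$, related by
$$e_1'=fe_1+ye_2,\qquad e_2'=-y^{-2}e_1.$$
Then $\sigma=e'_1$ is a global section. It has exactly $j$ zeros, given by $f=y=0$, and all are transverse.

Over $|\zeta|>\frac12$, put $\nu=e_2/f$. Then $y^{-1}\nu=e_2'+y^{-2}\sigma/f$. So $\sigma$ and $\nu$ span complementary subbundles isomorphic to $\mathcal O$ and $\mathcal O(-1)$. Use the frame $(\zeta^j\sigma,\zeta^{-j}\nu)$ to identify $E_j$ there with the pull-back $E_0$ of $\mathcal O\oplus\mathcal O(-1)\to\mathbb{CP}^1_y$. This identification extends $E_j$ across the fiber $F=\{\zeta=\infty\}$.

Since $\zeta^j\sigma\wedge\zeta^{-j}\nu=e_1\wedge e_2$, we have $c_1(E_j)=c_1(E_0)$. The section $\sigma$ vanishes to order $j$ along $F$, and as a section of $E_j(-jF)$ it has only its $j$ isolated zeros. Therefore
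$$j=c_2(E_j(-jF))=c_2(E_j)-j\,c_1(E_j)\cdot F=c_2(E_j)+j.$$
So $E_j$ and $E_0$ have the same Chern classes on $\mathbb{CP}^1\times\mathbb{CP}^1$, and they are smoothly isomorphic. The group of smooth automorphisms of $E_0$ over $D^2\times S^2$ is connected, because $\pi_0$ and $\pi_2$ of $GL_2(\mathbb C)$ are trivial. We can therefore make the isomorphism agree with the above identification over $|\zeta|\ge1$.

Let $Q$ be the projective completion of $\mathcal O\oplus\mathcal O(-1)\to\mathbb{CP}^1$, and let $W=\mathbb C\times Q$. The projective completion of $E_j$ induces a complex structure $J_j$ on $W$, standard on $|\zeta|\ge1$. Let $V_0$ be the zero section and $V_j$ the graph of $\sigma$. They meet transversely in $j$ points.

The threefold $Q$ is toric. Let $G$ generate a small generic one-parameter subgroup of the torus. Then all periodic orbits lie over fixed points and are nondegenerate, and (5.2) makes $|\zeta|\ge1$ a cylindrical end. On this end $V_0$ is a cylinder, and $V_j$ is the graph of
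$$(|\zeta|^{-\vartheta}\zeta^{-j},\,0),$$
where $\vartheta$ is the small weight of the action on the constant section of $\mathcal O$. This graph decays exponentially. The graphs of $\tau\sigma$, $0\le\tau\le1$, connect every $V_j$ to the zero section, so the $V_j$ are mutually homotopic.

For general $p$ and $q$, multiply $Q$ by $\mathbb{CP}^{p-2}\times\mathbb{CP}^{q-2}$. Multiply $V_0$ by $\mathbb{CP}^{p-2}\times\{\mathrm{pt}\}$ and $V_j$ by $\{\mathrm{pt}\}\times\mathbb{CP}^{q-2}$, using torus-fixed points. ∎

## Appendix A. Interior intersections with a singular divisor

For smooth hypersurfaces, (D4) is well known; see [CM, Section 7]. For singular divisors we combine deformations of discs, as studied in [ST], with a Poincaré–Lelong formula having an error term. Formulas of this type for smooth almost complex submanifolds appear in [El, Du].

**Theorem A.1.** *Let $V$ be a divisor in an almost complex manifold of dimension $2n\ge4$. Let $u$ be a pseudoholomorphic map from a connected Riemann surface, with image not contained in $V$. Then $u^{-1}(V)$ is discrete, and all local intersection numbers are positive.*

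*Proof.* **Step 1: a potential.** Fix a Hermitian metric and regard $V$ as a closed, $J$-invariant 2-form $T$ with measure coefficients. In an orthonormal frame, its trace $\sigma=\frac12\sum T(e_a,Je_a)$ is a positive measure with $|T|\le c\sigma$. Summing the equations $dT(e_a,Je_a,\cdot)=0$ and using $J$-invariance gives the Kähler identity up to a term of order zero:
$$d^*T=d\sigma\circ J+L(T),$$
where $L$ is a smooth bundle map.

Let $\mathcal G$ be a properly supported parametrix for the Hodge Laplacian. Modulo smooth forms, $T=d\mathcal Gd^*T$. The principal symbol of $\mathcal G$ is scalar, so the operator
$$\sigma\longmapsto\mathcal G(d\sigma\circ J)-d(\mathcal G\sigma)\circ J$$
has order $-2$. Kernels of operators of order $-2$ are $O(|x-y|^{2-2n})$. Near the diagonal, the kernel of $\mathcal G$ on functions is bounded below by a positive multiple of $|x-y|^{2-2n}$.

On a small ball, put $h=\mathcal G\sigma+\text{const}$, and absorb the smooth closed remainder by the Poincaré lemma. We obtain locally integrable $h$ and $\beta$ with
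$$T=d(dh\circ J+\beta),\qquad h\ge1,\qquad|\beta|\le ch. \tag{A.1}$$
The function $h$ is smooth away from $V$.

**Step 2: families of discs.** Let $u$ be a pseudoholomorphic map into this ball, defined near the closed unit disc $D$. Let $z_1,\dots,z_l$ be distinct interior points. We construct a smooth finite-dimensional family $u_\tau$ of pseudoholomorphic discs, with $u_0=u$, such that $\tau\mapsto u_\tau(z)$ is a submersion for every $z$, and such that
$$\tau\longmapsto\big(u_\tau(z_j),\partial_xu_\tau(z_j)\big)_{j=1}^l$$
is a submersion.

The linearized operator has the form $\mathbf D=\bar\partial+B$. Any such operator with bounded real linear $B$ maps $W^{1,r}(D)$ onto $L^r(D)$ for $2<r<\infty$. Indeed, its range is closed. An element annihilating the range, extended by zero, is a compactly supported solution of the adjoint equation, and vanishes by the similarity principle.

Given values and $x$-derivatives at the $z_j$, choose a smooth $\xi_0$ realizing them with $\mathbf D\xi_0=O(|z-z_j|^2)$. This only requires solving for its Taylor coefficients involving $\bar z$. Put $\varpi=\prod(z-z_j)^2$ and solve
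$$\bar\partial\xi_1+\varpi^{-1}B(\varpi\xi_1)=-\varpi^{-1}\mathbf D\xi_0.$$
Then $\xi_0+\varpi\xi_1$ lies in $\ker\mathbf D$ and has the given data. By compactness, finitely many elements of the kernel also span the target at every point of $D$. The implicit function theorem, applied on a slightly larger disc, gives the required family.

Pull $V$ back by the submersion $(z,\tau)\mapsto u_\tau(z)$ and slice by $\tau$ [Fe, Section 4.3]. For almost every $\tau$, the slice $\mu_\tau$ is a locally finite integer combination of points at which $u_\tau$ is transverse to the approximate tangent space of $V$. Its coefficients are positive, since both spaces are complex. Its mass in a subdisc whose boundary is mapped off $V$ is the homological intersection number of that subdisc.

**Step 3: a bound independent of the family.** Suppose that $u(0)\notin V$, and choose $\rho>0$ so that $u(\{|z|\le\rho\})$ misses $V$. Let $\chi=(1-|z|^2)^k$. Pulling back (A.1) gives, for almost every small $\tau$,
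$$\int\chi\,d\mu_\tau\le\int_D(h\circ u_\tau)\big(c_1|\nabla\chi|-\Delta\chi\big).$$
Here $\Delta=\partial_x^2+\partial_y^2$, and $c_1$ depends only on (A.1) and on $\sup|du|$. Direct differentiation shows that for large $k$ we have $\Delta\chi\ge c_1|\nabla\chi|$ on $\rho\le|z|\le1$. On $|z|\le\rho$, the function $h\circ u_\tau$ converges uniformly to the bounded function $h\circ u$ as $\tau\to0$. Hence
$$\int\chi\,d\mu_\tau\le c_2 \tag{A.2}$$
for almost every small $\tau$, with $c_2$ independent of the family.

**Step 4: conclusion.** Let $z_1,\dots,z_l\in u^{-1}(V)$ be interior points, and take the family of Step 2. There are arbitrarily small $\tau$ such that, for each $j$, we have $u_\tau(z_j)=u(z_j)$ and the image of $du_\tau(z_j)$ is a complex line not contained in the tangent cone of $V$.

By (D3) and (D1), a small disc about $z_j$ then has intersection number equal to the degree of that cone, which is at least one. This persists for nearby parameters. So (A.2) gives
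$$\sum_j\chi(z_j)\le c_2.$$
Therefore $u^{-1}(V)$ is locally finite in the open disc. The same perturbation, together with positivity of the slices, shows that every isolated intersection has local intersection number at least one.

Finally, consider the set of points of the domain near which $u^{-1}(V)$ is finite. It is open and nonempty. Every point of its closure lies in a small disc whose center is mapped off $V$, so the set is also closed. By connectedness it is the whole domain. ∎
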